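\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Local cut points and splittings of convergence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any group acting minimally as a convergence group on a Peano continuum $M$ other than the circle. We show that if a conical limit point is a local cut point of $M$, then $G$ splits over a $2$-ended subgroup relative to its parabolic subgroups. We also identify the splittings whose existence is equivalent to that of such a point. This extends theorems of Bowditch for hyperbolic groups and of Haulmark for relatively hyperbolic groups. We assume neither geometric finiteness nor finite generation, and we allow global cut points.

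The proof attaches classes in $H^1(M;\Z/2)$ to a local cut point, and shows that a conical limit point remains conical for the stabilizer of these classes. As an application we obtain splittings from arbitrary finite cut sets, and we determine when a Bowditch boundary has a finite cut set.
\end{abstract}

\maketitle

\section{Introduction}

Convergence groups were introduced by Gehring and Martin \cite{GM87} as a topological model for Kleinian groups. Every group acting properly by isometries on a proper Gromov hyperbolic space acts as a convergence group on its limit set \cite{Tuk94}. If each point is a conical limit point or a bounded parabolic point, the action is called \emph{geometrically finite}. In that case the group is relatively hyperbolic and the limit set is its Bowditch boundary \cite{Bow12,Yam04}. Many natural actions are not of this kind, for instance those of degenerate Kleinian groups, or of infinite normal subgroups of infinite index in hyperbolic groups. One would like to know how much of the relation between the topology of a boundary and the splittings of a group holds for these actions too.

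A point $x$ of a Peano continuum $M$ is a \emph{local cut point} if it disconnects one of its connected open neighborhoods. Bowditch \cite{Bow98} proved that a one-ended hyperbolic group whose boundary is not a circle splits over a $2$-ended subgroup exactly when the boundary has a local cut point. Guralnik \cite{Gur05} carried part of this analysis over to Bowditch boundaries without global cut points. Haulmark \cite[Theorem~1.1]{Hau19} then treated relatively hyperbolic groups with tame peripheral subgroups whose boundary is connected and is not a circle. He showed that a non-parabolic local cut point forces a splitting over a $2$-ended subgroup, and that a relative splitting over a non-parabolic $2$-ended subgroup produces such a point. Dasgupta and Hruska \cite{DH24} removed the tameness hypothesis by proving that connected Bowditch boundaries are always locally connected. Haulmark and Hruska \cite{HH23} recovered the canonical JSJ tree from the boundary.

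All of these results rely on geometric finiteness. For general convergence actions there are splitting theorems for \emph{global} cut points of finitely presented groups \cite{Bow99b}, and there are constructions of trees and cube complexes from cut sets \cite{PS06,HM26}. We know of no earlier splitting theorem for local cut points. Our main result provides one, with no hypothesis on the group.

A simple closed curve $J\subset M$ will be called a \emph{Fuchsian block} if each component of $M\sm J$ has exactly one frontier point, and some subgroup of $G$ acts on $J$, up to finite kernel and topological conjugacy, as a Fuchsian group of finite coarea. The remaining terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Splitting Theorem]\label{thm:main}
Let $G$ act minimally as a convergence group on a Peano continuum $M$ that is not homeomorphic to a circle. If some conical limit point is a local cut point of $M$, then $G$ splits over a $2$-ended subgroup relative to its parabolic subgroups.

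More precisely, $M$ has a conical local cut point if and only if $G$ splits, relative to the stabilizers of all non-conical points, over a $2$-ended subgroup $E$ of one of the following types:
\begin{enumerate}
\item $E$ is loxodromic and its limit set is a cut pair of $M$;
\item $E$ is parabolic and fixes a global cut point lying on a Fuchsian block.
\end{enumerate}
\end{theorem}

In a Bowditch boundary the conical points are the non-parabolic ones. So Theorem~\ref{thm:main} contains the implication from local cut points to splittings in \cite{Bow98,Hau19,DH24}, and its proof does not use that implication. Two features of the statement are forced by the greater generality, as we show in Section~\ref{sec:examples}. The word ``conical'' cannot be replaced by ``non-parabolic.'' Also, the condition on the limit set in (1) cannot be omitted, so the converse in Haulmark's theorem does depend on geometric finiteness.

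For finitely generated groups we can also draw a conclusion from a purely topological hypothesis.

\begin{theorem}[Finite Cut Set Theorem]\label{thm:finite}
Let $G$ be a finitely generated group acting minimally as a convergence group on a Peano continuum $M$ that has no global cut point and is not a circle. Suppose that $M$ is separated by a finite set, or that $M$ has uncountably many local cut points. Then $G$ has more than one end, or $G$ splits over a $2$-ended subgroup relative to its parabolic subgroups.
\end{theorem}

For Bowditch boundaries this leads to an equivalence. It extends the theorem of Hruska and Walsh \cite{HW23} that inseparable parabolic cut pairs occur only when the group splits over a finite subgroup. Other finite parabolic cut sets appear in \cite{CM11,HPW23}.

\begin{corollary}\label{cor:relhyp}
Let $(G,\bbp)$ be relatively hyperbolic with $G$ finitely generated. Assume that $\partial(G,\bbp)$ is connected and is neither a point nor a circle. Then $\partial(G,\bbp)$ is separated by a finite set if and only if $G$ has more than one end or splits relative to $\bbp$ over a parabolic or $2$-ended subgroup.
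\end{corollary}

\subsection{Method of proof}

The arguments of \cite{Bow98,Gur05,Hau19} use cocompactness of the action on triples or on pairs. Those of \cite{Hau19} also use the theory of peripheral splittings, in order to dispose of global cut points. Neither tool is available here, and we replace both with mod $2$ cohomology.

A local cut point $x$ that is not a global cut point carries a nonzero class $\alpha\in H^1(M;\Z/2)$, which counts how often a loop passes through $x$ from one side to another. The points that carry the same class form a closed set $\nu(\alpha)$. This is our version of Bowditch's necklaces, and its cyclic order can be read off from a single simple closed curve. By local connectedness, only finitely many classes can be supported on each of two given disjoint closed sets. It follows that a conical local cut point is conical for the stabilizer of its classes (Lemma~\ref{lem:key}). This yields a description of all conical local cut points (Theorem~\ref{thm:collect}), and in particular a loxodromic cut pair.

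If this pair crosses none of its translates, a criterion proved in Section~\ref{sec:reduction} gives a splitting. Otherwise the translates that can be reached by successive crossings are preserved by a finitely generated subgroup, to which we apply the Convergence Group Theorem for the circle. We find either a new loxodromic cut pair that crosses none of its translates, or a Fuchsian block.

Several ideas are borrowed. The division into isolated cut pairs and necklaces, and the passage from necklaces to Fuchsian groups, are due to Bowditch \cite{Bow98}. Chains of crossing translates are used in the same spirit in \cite{DS00,SS03}. The pigeonhole step in Lemma~\ref{lem:key} parallels an argument for null families of closed sets in \cite{HPW23,HM26}. The majority vote in Section~\ref{sec:finite} comes from \cite{CM11,HM26}.

Local connectedness is automatic for connected Bowditch boundaries, but for us it is a hypothesis, and we do not know whether it is needed.

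\begin{problem}
Let a finitely generated group act minimally as a convergence group on a continuum $M$ that is not locally connected. Suppose that $M\sm\{x\}$ has more than one end for some conical limit point $x$. Must the group split over a finite, parabolic or $2$-ended subgroup?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

Throughout, a \emph{Peano continuum} is a compact, connected, locally connected metric space with more than one point. Components of its open subsets are open and arcwise connected. Until Section~\ref{sec:examples}, $G$ is a group acting minimally as a convergence group on a Peano continuum $M$.

\subsection{Convergence group actions}

A sequence $(g_n)$ of distinct elements is \emph{collapsing}, with \emph{attracting point} $b$ and \emph{repelling point} $w$, if $g_n\to b$ uniformly on compact subsets of $M\sm\{w\}$. The sequence $(g_n^{-1})$ is then collapsing with the roles of $b$ and $w$ exchanged. The action is a \emph{convergence action} if every sequence of distinct elements has a collapsing subsequence. Equivalently, the action on distinct triples is proper. It is \emph{minimal} if every orbit is dense.

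The \emph{limit set} $\Lambda(H)$ of a subgroup $H$ is the set of attracting points of collapsing sequences in $H$. It is closed and $H$-invariant, so $\Lambda(G)=M$. A point $x$ is a \emph{conical limit point of $H$} if it is the repelling point of a collapsing sequence in $H$ such that $g_nx$ converges to a point other than the attracting point. In that case $\Lambda(H)$ has at least two points. We call $x$ \emph{conical} if it is a conical limit point of $G$. Thus
\begin{equation}\label{eq:nonconical}
\text{if $x$ is not conical and $(g_n)$ has attracting point $b$, then $g_nx\to b$.}
\end{equation}

An element is \emph{loxodromic} if it has infinite order and exactly two fixed points. These points form a \emph{loxodromic pair}, and an infinite subgroup preserving such a pair is also called loxodromic. A subgroup is \emph{parabolic} if it is infinite, fixes a point, and has no loxodromic element. The following facts can be found in \cite{Tuk94,Tuk98,Bow99a}.

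\begin{proposition}\label{prop:standard}
\leavevmode
\begin{enumerate}
\item An element of infinite order fixes one or two points. If $h$ is loxodromic, then $(h^n)$ is collapsing, and its attracting and repelling points $h^+,h^-$ are the fixed points of $h$. Both are conical. The group $\langle h\rangle$ acts cocompactly on $M\sm\{h^+,h^-\}$ and has finite index in $\Stab\{h^+,h^-\}$. Two loxodromic pairs are equal or disjoint.
\item If $\Lambda(H)$ has exactly two points, then it is a loxodromic pair.
\item If $\Lambda(H)$ has more than two points, in which case $H$ is called \emph{non-elementary}, then $\Lambda(H)$ is perfect and $H$ acts minimally on it. For any disjoint open sets $U,V$ meeting $\Lambda(H)$, there is a loxodromic $h\in H$ with $h^+\in U$ and $h^-\in V$.
\item The fixed point of a parabolic subgroup is not conical.
\end{enumerate}
\end{proposition}

We include proofs of three further well known facts.

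\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $x$ is conical, then $M\sm\{x\}$ is connected.
\item If $p$ is not conical, then $\Stab(p)$ acts properly on $M\sm\{p\}$.
\item For each $\epsilon>0$, a loxodromic pair $\pi$ has only finitely many translates of diameter at least $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $g_nx\to a$ and $g_n\to b\neq a$ on $M\sm\{x\}$. Let $U$ be a connected neighborhood of $b$ whose closure misses $a$. Given $y,y'\neq x$, the connected set $g_n^{-1}U$ contains $y$ and $y'$ and misses $x$ for large $n$.

(2) By \eqref{eq:nonconical}, applied to the sequence and its inverse, a collapsing sequence in $\Stab(p)$ has $p$ as both its attracting and its repelling point.

(3) Write $\pi=\{h^+,h^-\}$. If the claim fails, there are distinct translates $g_n\pi$ with $g_nh^+\to u$ and $g_nh^-\to v\neq u$. Fix $z\notin\{u,v\}$. After multiplying $g_n$ on the right by a power of $h$, we may assume that $g_n^{-1}z$ lies in a fixed compact subset of $M\sm\pi$ for large $n$. The triples $(h^+,h^-,g_n^{-1}z)$ lie in a compact set of distinct triples, and their images under $g_n$ converge to $(u,v,z)$. This contradicts properness.
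\end{proof}

The next statement combines the Convergence Group Theorem \cite{Tuk88,Gab92,CJ94} with the classical theory of finitely generated Fuchsian groups \cite[Chapter~10]{Bea83}.

\begin{theorem}\label{thm:CGT}
Let $H$ act minimally as a convergence group on a circle $S$, and let $H^+$ be the orientation preserving subgroup. Up to finite kernel, the action of $H^+$ is topologically conjugate to that of a Fuchsian group. If $H$ is finitely generated, this Fuchsian group has finite coarea. In that case each $s\in S$ is a conical limit point of $H$, or is fixed by an infinite order element $h\in H$ such that $\langle h\rangle$ acts cocompactly on $S\sm\{s\}$.
\end{theorem}

\subsection{Splittings}

We say that $G$ \emph{splits over} $E$ if $G$ acts on a simplicial tree without inversions, without a global fixed vertex, and with one orbit of edges, so that $E$ is an edge stabilizer. The splitting is \emph{relative to} a family of subgroups if each of them fixes a vertex.

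Two subsets $A,B$ of $M$ are \emph{nested} if one of $A$, $M\sm A$ is disjoint from one of $B$, $M\sm B$. We use the following case of \cite[Theorem~2.1]{Dun79}.

\begin{theorem}[Dunwoody]\label{thm:dunwoody}
Let $\HH$ be a $G$-invariant family of pairwise nested, nonempty subsets of $M$ that is closed under complementation. Assume that for all $A,B\in\HH$ only finitely many $C\in\HH$ satisfy $A\subset C\subset B$. Then $\HH$ is the set of oriented edges of a $G$-tree. Reversal of edges is complementation, and $A\supset B$ if and only if some reduced edge path begins with $A$ and ends with $B$.
\end{theorem}

\subsection{Local cut point structures in Peano continua}

The \emph{valence} $\val(x)$ is the supremum of the number of components of $U\sm\{x\}$, taken over all connected open neighborhoods $U$ of $x$. So $x$ is a local cut point exactly when $\val(x)\geq2$. It is a \emph{global cut point} if $M\sm\{x\}$ is disconnected. For any other point $\val(x)$ is the number of ends of $M\sm\{x\}$, so our definitions agree with those of \cite{Hau19}.

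A \emph{cut pair} is a set $\pi=\{u,v\}$ of two points, neither a global cut point, such that $M\sm\pi$ is disconnected. Let $W$ be a component of $M\sm\pi$. A point of $W$ can be joined to $u$ by a path missing $v$, and up to its first visit to $u$ this path stays in $W$. The same holds with $u$ and $v$ exchanged. Hence $\Fr W=\pi$, and there is an arc from $u$ to $v$ with interior in $W$.

A cut pair $\pi$ \emph{crosses} a disjoint cut pair $\pi'$ if the points of $\pi'$ lie in different components of $M\sm\pi$.

\begin{lemma}\label{lem:symmetric}
Crossing is symmetric. If $\pi$ crosses $\pi'$, then $M\sm\pi$ has exactly two components.
\end{lemma}

\begin{proof}
If some component $W$ of $M\sm\pi$ misses $\pi'$, then $\overline W$ is a connected set that contains $\pi$ and misses $\pi'$. So if $\pi'$ crosses $\pi$, every component of $M\sm\pi$ meets $\pi'$. There are then exactly two components, and $\pi$ crosses $\pi'$.
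\end{proof}

\subsection{Cohomology classes and necklaces}\label{subsec:necklaces}

All cohomology is singular with coefficients in $\Z/2$. Given $\alpha\in H^1(M)$, a loop is \emph{odd} if $\alpha$ takes the value $1$ on it, and \emph{even} otherwise. The class $\alpha$ vanishes on an open set exactly when that set contains no odd loop. The group $H^0$ of an open set consists of its locally constant functions. We let $G$ act on $H^1(M)$ by $g\alpha=(g^{-1})^*\alpha$.

For disjoint closed sets $A,B\subset M$, let $K(A,B)$ be the space of classes that vanish on both $M\sm A$ and $M\sm B$. By the Mayer--Vietoris sequence it is the image of the connecting map
\[
\delta\colon H^0\bigl(M\sm(A\cup B)\bigr)\to H^1(M).
\]
If $M\sm A$ and $M\sm B$ are connected, the kernel of $\delta$ consists of the constant functions.

\begin{lemma}\label{lem:finite}
The space $K(A,B)$ is finite.
\end{lemma}

\begin{proof}
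Choose disjoint closed neighborhoods $A'$ of $A$ and $B'$ of $B$. By naturality, $\delta$ factors through the restriction of functions to $M\sm(A'\cup B')$. This set has compact closure in $M\sm(A\cup B)$, so it meets only finitely many components of $M\sm(A\cup B)$. The restriction map therefore has finite image.
\end{proof}

For $x\in M$, let $K_x$ be the space of classes that vanish on $M\sm\{x\}$ and also on some neighborhood of $x$. It is the directed union of the spaces $K(\{x\},M\sm U)$, where $U$ runs over the connected open neighborhoods of $x$. Hence, if $u\neq v$ are not global cut points,
\begin{equation}\label{eq:dim}
\dim K_u=\val(u)-1,\qquad
\dim(K_u\cap K_v)=\#\pi_0\bigl(M\sm\{u,v\}\bigr)-1 .
\end{equation}
In particular a cut pair has finitely many complementary components, and its points are local cut points.

A \emph{necklace class} is a nonzero class $\alpha$ that lies in some $K_x$. Such a class vanishes on a neighborhood of every point. Its \emph{necklace} is
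\[
\nu(\alpha)=\{z\in M \mid \alpha\in K_z\}=\{z\in M\mid \text{every odd loop passes through }z\}.
\]
Unlike the necklaces of \cite{Bow98,Hau19}, this closed set may be finite, and it is defined whether or not $M$ has global cut points.

\begin{lemma}\label{lem:necklace}
Let $\alpha$ be a necklace class, and let $u\neq v$ be points of $\nu(\alpha)$ that are not global cut points.
\begin{enumerate}
\item The set $\{u,v\}$ is a cut pair, and there is an odd simple closed curve $J$.
\item We have $\nu(\alpha)\subset J$. For distinct $d,d'\in\nu(\alpha)$, the two arcs of $J\sm\{d,d'\}$ lie in different components of $M\sm\{d,d'\}$.
\item If $z$ is a third point of $\nu(\alpha)$, then $\alpha$ is the only necklace class whose necklace contains $u$, $v$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha=\delta f$ for a nonconstant, locally constant function $f$ on $M\sm\{u,v\}$. So $\{u,v\}$ is a cut pair. For distinct components $W,W'$ of its complement, let $J_{W,W'}$ be the union of two arcs from $u$ to $v$ with interiors in $W$ and $W'$. Naturality of $\delta$ for the inclusion of this circle gives $\alpha(J_{W,W'})=f(W)+f(W')$. This proves (1).

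If neither $W$ nor $W'$ contains $z$, then $J_{W,W'}$ is even, so $f(W)=f(W')$. Up to a constant, $f$ is therefore the indicator function of the component containing $z$. This proves (3).

The inclusion in (2) holds because $J$ is odd. Suppose a path in $M\sm\{d,d'\}$ joins the two arcs of $J\sm\{d,d'\}$. Then $J$ is homologous to the sum of a loop missing $d$ and a loop missing $d'$. Both loops are even, a contradiction.
\end{proof}

If a cut pair $\pi=\{u,v\}$ has exactly two complementary components, we write $\alpha_\pi$ for the unique nonzero class in $K_u\cap K_v$.

\begin{lemma}\label{lem:crossclass}
If $\pi$ and $\pi'$ cross, then $\alpha_\pi=\alpha_{\pi'}$.
\end{lemma}

\begin{proof}
Write $\pi=\{a,b\}$ and $\pi'=\{c,d\}$. Let $W$ be the component of $M\sm\pi$ containing $c$, so that $\alpha_\pi=\delta(1_W)$. Let $V\ni a$ and $V'\ni b$ be the components of $M\sm\pi'$. On $M\sm\{a,b,c\}$ we have
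\[
1_W=1_{W\cap V}+1_{W\cap V'} .
\]
The frontier of $W\cap V$ lies in $\overline W\cap\overline V\cap(\pi\cup\pi')=\{a,c\}$, so the first summand is locally constant on $M\sm\{a,c\}$. Likewise the second is locally constant on $M\sm\{b,c\}$. The Mayer--Vietoris sequence for the cover of $M\sm\{c\}$ by these two sets shows that $\alpha_\pi$ vanishes on $M\sm\{c\}$. By symmetry it vanishes on $M\sm\{d\}$. Thus $\alpha_\pi\in K_c\cap K_d$.
\end{proof}

\section{Reduction}\label{sec:reduction}

In this section we reduce the construction of a splitting to finding a suitable cut point or cut pair. The main issue is to obtain a simplicial tree, since $G$ need not be finitely generated and $M$ may have many global cut points.

\begin{lemma}\label{lem:chains}
Let $W\subset M$ be an open set whose complement has at least two points, and assume that $\Stab(W)$ acts cocompactly on $W$. Let $g_1W,g_2W,\dots$ be distinct translates.
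\begin{enumerate}
\item If they all contain a nonempty open set $O$, then at most one point lies outside their union, and such a point is conical.
\item If they all contain a point $z$, and at least two points lie outside their union, then $z$ is conical.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subset W$ be a compact set whose $\Stab(W)$-translates cover $W$. Choose $u\in O$ in case (1), and put $u=z$ in case (2). Multiplying on the right by elements of $\Stab(W)$, we may assume that $g_n^{-1}u\in C$. Pass to a subsequence such that $(g_n^{-1})$ is collapsing, with attracting point $b$ and repelling point $w$.

(1) Choose $y\notin W$ with $y\neq b$. Then $g_ny\to w$ and $g_ny\notin O$, so $w\notin O$. Hence $w\neq u$ and $b=\lim g_n^{-1}u\in C$. If $v$ lies in no $g_nW$, the points $g_n^{-1}v$ lie in the closed set $M\sm W$, which misses $b$. Therefore $v=w$, and $v$ is conical by \eqref{eq:nonconical}.

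(2) Some point $v\neq w$ lies in no $g_nW$, so $b=\lim g_n^{-1}v\notin W$. The points $g_n^{-1}z$ lie in $C$ and so do not converge to $b$. By \eqref{eq:nonconical}, $z$ is conical.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $Z$ be a cut pair or a set consisting of one global cut point, and let $W$ be a component of $M\sm Z$. Assume that
\begin{enumerate}
\item[(a)] each translate $gZ\neq Z$ lies in a single component of $M\sm Z$, and
\item[(b)] $\Stab(W)$ acts cocompactly on $W$.
\end{enumerate}
Then $G$ splits over $\Stab(W)$ relative to the stabilizers of all non-conical points.
\end{proposition}

\begin{proof}
Let $\HH$ consist of the translates of $W$ and their complements. Each member of $\HH$ has nonempty interior, and is therefore infinite.

We first check that $W$ and $gW$ are nested. If $gZ=Z$, they are equal or disjoint. Otherwise let $V$ be the component of $M\sm Z$ containing $gZ$. By (a) applied to $g^{-1}$, some component $V'$ of $M\sm gZ$ contains $Z$. The set $M\sm V$ is the union of the closures of the other components of $M\sm Z$, each of which contains $Z$. So $M\sm V$ is connected. It contains $Z$ and misses $gZ$, and hence lies in $V'$. Now one of $W$, $M\sm W$ lies in $M\sm V$, and one of $gW$, $M\sm gW$ lies in $M\sm V'$. These two sets are disjoint, as required.

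Let $A,B\in\HH$. A translate of $W$ lying between $A$ and $B$ contains the interior of $A$ and misses $M\sm B$. By Lemma~\ref{lem:chains}(1) there are only finitely many such translates. Passing to complements bounds the other members of $\HH$ between $A$ and $B$. Theorem~\ref{thm:dunwoody} now gives a $G$-tree $T$ with one orbit of edges and with edge stabilizer $\Stab(W)$. There are no inversions, because $W$ is open and $M\sm W$ is not.

By Proposition~\ref{prop:standard}(3), there is a loxodromic $g$ with $g^+\in W$ and with $g^-$ in another component of $M\sm Z$. After replacing $g$ by a power we have $g\overline W\subset W$, and so $gW\subsetneq W$. The edges $W,gW,g^2W,\dots$ then lie in order on a ray of $T$. Hence $g$ fixes no vertex, and $T$ defines a splitting.

Finally let $z$ be a non-conical point, and orient each edge of $T$ by the member of $\HH$ that contains $z$. Distinct oriented edges leaving the same vertex are disjoint subsets of $M$, so at most one chosen edge leaves each vertex. An infinite path of chosen edges would be a strictly decreasing sequence $A_1\supsetneq A_2\supsetneq\cdots$ of sets containing $z$. If infinitely many $A_n$ were translates of $W$, then $z$ would be conical by Lemma~\ref{lem:chains}(2). If infinitely many were complements of translates, then $z$ would be conical by Lemma~\ref{lem:chains}(1). Thus some vertex has no outgoing chosen edge. This vertex is unique, since the segment between two such vertices would contain a vertex with two outgoing chosen edges. The group $\Stab(z)$ preserves the orientation, so it fixes this vertex.
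\end{proof}

\section{Local cut points in $M$}\label{sec:local}

We now describe the conical local cut points. The stabilizer of a class $\alpha\in H^1(M)$ is denoted by $G_\alpha$.

\subsection{A key lemma}

\begin{lemma}\label{lem:key}
Let $x$ be conical. Then $K_x$ is finite, and $x$ is a conical limit point of the subgroup $\bigcap_{\alpha\in K_x}G_\alpha$.
\end{lemma}

\begin{proof}
Take a collapsing sequence $(g_n)$ with repelling point $x$ and attracting point $b$, such that $g_nx\to a\neq b$. Fix disjoint closed neighborhoods $A$ of $a$ and $B$ of $b$.

Let $\alpha\in K_x$, and let $U$ be an open neighborhood of $x$ on which $\alpha$ vanishes. For large $n$ we have $g_nx\in A$ and $g_n(M\sm U)\subset B$. Then $g_n\alpha$ vanishes on $M\sm\{g_nx\}$, which contains $M\sm A$. It also vanishes on $g_nU$, which contains $M\sm B$. Thus $g_n\alpha\in K(A,B)$ for all large $n$.

Each finite subset of $K_x$ is therefore mapped injectively into $K(A,B)$ by some $g_n$. By Lemma~\ref{lem:finite}, $K_x$ is finite. For large $n$ the restriction of $g_n$ to $K_x$ is one of finitely many maps $K_x\to K(A,B)$, so after passing to a subsequence it is independent of $n$. The elements $h_n=g_1^{-1}g_n$ then fix $K_x$ pointwise. They form a collapsing sequence with repelling point $x$ and attracting point $g_1^{-1}b$, and $h_nx\to g_1^{-1}a$.
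\end{proof}

\subsection{The stabilizer of a necklace}

\begin{lemma}\label{lem:limitset}
If $\alpha$ is a necklace class, then $\Lambda(G_\alpha)\subset\nu(\alpha)$.
\end{lemma}

\begin{proof}
A point $z\in\Lambda(G_\alpha)$ is the repelling point of a collapsing sequence $(g_n)$ in $G_\alpha$. Let $\gamma$ be a loop missing $z$. For large $n$, the loop $g_n\gamma$ lies in a neighborhood of the attracting point on which $\alpha$ vanishes. So $\alpha(\gamma)=\alpha(g_n\gamma)=0$.
\end{proof}

Let $H$ be a non-elementary subgroup of $G_\alpha$ and put $L=\Lambda(H)$. The set $L$ contains loxodromic pairs, whose points are not global cut points by Lemma~\ref{lem:basic}(1). By Lemmas~\ref{lem:limitset} and~\ref{lem:necklace}, there is an odd simple closed curve $J$ with
\[
L\subset\nu(\alpha)\subset J .
\]
A \emph{jump} of $L$ is the pair of endpoints of a component of $J\sm L$. Since $L$ is perfect, distinct jumps are disjoint, and identifying the two points of each jump turns $L$ into a circle $S$. Let $q\colon L\to S$ be the quotient map. Lemma~\ref{lem:necklace}(2) gives an intrinsic description of the jumps:
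\begin{equation}\label{eq:jump}
\parbox{0.8\textwidth}{a pair $\sigma\subset L$ is a jump if and only if $L\sm\sigma$ lies in a single component of $M\sm\sigma$.}
\end{equation}
So $H$ permutes the jumps, and $H$ acts on $S$ by homeomorphisms.

\begin{proposition}\label{prop:circle}
The action of $H$ on $S$ is a minimal convergence action. If $H$ is finitely generated, then the following hold.
\begin{enumerate}
\item Every jump of $L$ is a loxodromic cut pair.
\item If $p\in L$ is not conical, then $q(p)$ is fixed by an infinite order element $h\in H$ such that $\langle h\rangle$ acts cocompactly on $S\sm\{q(p)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A collapsing sequence in $H$ has its attracting and repelling points $b,w$ in $L$. It is therefore collapsing on $S$, with attracting point $q(b)$ and repelling point $q(w)$. The action on $S$ is minimal because the action on $L$ is.

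Suppose $s\in S$ is a conical limit point for the action of $H$ on $S$, by means of a sequence $(h_n)$. Pass to a subsequence that is collapsing on $M$, with attracting point $b$ and repelling point $w$. Its attracting point in $S$ is $q(b)$, so $h_ns$ converges to a point other than $q(b)$. For $u\in q^{-1}(s)$ the points $h_nu$ cannot converge to $b$. Hence $u=w$, and $u$ is conical. This shows that $q^{-1}(s)$ is a single conical point.

Now let $H$ be finitely generated. Statement (2) follows from the previous paragraph and Theorem~\ref{thm:CGT}. For the same reason, the image in $S$ of a jump $\sigma$ is fixed by an infinite order element $h\in H$. Then $h^2$ fixes both points of $\sigma$, so $\sigma$ is a loxodromic pair. It is a cut pair by Lemmas~\ref{lem:basic}(1) and~\ref{lem:necklace}(1).
\end{proof}

\subsection{Collecting local cut points}

The next theorem extends the description of local cut points in \cite[Section~5]{Bow98} and \cite[Section~4]{Hau19}.

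\begin{theorem}\label{thm:collect}
Let $x$ be a conical local cut point. Then $\val(x)$ is finite, and one of the following holds.
\begin{enumerate}
\item The point $x$ belongs to a loxodromic cut pair with exactly $\val(x)$ complementary components.
\item We have $\val(x)=2$. If $\alpha$ is the nonzero class in $K_x$, then $G_\alpha$ is non-elementary and has $x$ as a conical limit point. A subgroup of index at most two in $G_\alpha$ maps onto a Fuchsian group with finite kernel.
\end{enumerate}
In either case $x$ belongs to a cut pair, and $M$ contains a loxodromic cut pair.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(1), $x$ is not a global cut point. By \eqref{eq:dim} and Lemma~\ref{lem:key}, $K_x$ is nonzero and $\val(x)$ is finite. Let $H$ be the pointwise stabilizer of $K_x$. Since $x$ is a conical limit point of $H$, the set $\Lambda(H)$ contains $x$ and at least one other point. By Lemma~\ref{lem:limitset}, it lies in $\nu(\alpha)$ for every nonzero $\alpha\in K_x$.

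If $\Lambda(H)=\{x,y\}$, then this is a loxodromic pair and $K_x\cap K_y=K_x$. Now (1) follows from \eqref{eq:dim}.

Otherwise $H$ is non-elementary, and $\Lambda(H)$ contains infinitely many loxodromic pairs. By Lemma~\ref{lem:necklace}(3), $K_x$ has only one nonzero element $\alpha$. So $\val(x)=2$ and $H=G_\alpha$, and (2) follows from Proposition~\ref{prop:circle} and Theorem~\ref{thm:CGT}. By Lemma~\ref{lem:necklace}(1), any two conical points of $\Lambda(H)$ form a cut pair. This gives the last assertion.
\end{proof}

\section{Splitting theorem}\label{sec:splitting}

Call a loxodromic cut pair \emph{simple} if it crosses none of its translates.

\begin{lemma}\label{lem:simple}
If $\pi$ is a loxodromic cut pair and $W$ is a component of $M\sm\pi$, then $\Stab(W)$ has finite index in $\Stab(\pi)$ and acts cocompactly on $W$. If $\pi$ is simple, then $G$ splits over the loxodromic $2$-ended group $\Stab(W)$, relative to the stabilizers of all non-conical points.
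\end{lemma}

\begin{proof}
The group $\Stab(W)$ preserves $\Fr W=\pi$. It has finite index in $\Stab(\pi)$ because $M\sm\pi$ has finitely many components. By Proposition~\ref{prop:standard}(1), it is $2$-ended and acts cocompactly on $M\sm\pi$, and hence on the closed invariant subset $W$ of $M\sm\pi$. Distinct translates of $\pi$ are disjoint, so Proposition~\ref{prop:tree} applies when $\pi$ is simple.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $\pi$ be a loxodromic cut pair that is not simple. Then there are a necklace class $\alpha$ and a finitely generated non-elementary subgroup $H\leq G_\alpha$ such that every jump of $\Lambda(H)$ is a simple loxodromic cut pair.
\end{lemma}

\begin{proof}
Form the graph whose vertices are the translates of $\pi$ and whose edges join crossing pairs. Let $\X$ be the vertex set of the component containing $\pi$, and let $H=\Stab(\X)$. An element $g\in G$ lies in $H$ as soon as it takes one member of $\X$ into $\X$. So $H$ contains $\Stab(\pi)$ and is transitive on $\X$. By Lemma~\ref{lem:crossclass} all members of $\X$ determine the same class $\alpha=\alpha_\pi$, and hence $H\leq G_\alpha$. The limit set $L=\Lambda(H)$ contains every member of $\X$. Thus $H$ is non-elementary, and $\bigcup\X$ is dense in $L$ by minimality.

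We show that $H$ is finitely generated. Let $W,W'$ be the components of $M\sm\pi$, and let $C\subset W$ be a compact set whose $\Stab(W)$-translates cover $W$. A translate crossing $\pi$ can be moved by $\Stab(W)$ so that it has one point in $C$ and one in $W'$. Its diameter is then at least $d(C,\overline{W'})>0$. By Lemma~\ref{lem:basic}(3), the neighbors of $\pi$ in the graph fall into finitely many $\Stab(\pi)$-orbits. Let $g_1\pi,\dots,g_k\pi$ represent these orbits. Since $\X$ spans a connected graph, $H$ is generated by $g_1,\dots,g_k$ and the $2$-ended group $\Stab(\pi)$.

Next we claim that a loxodromic cut pair $\tau$ that separates two points of $L$ crosses a member of $\X$. Suppose it crosses none. Every member of $\X$ crosses another member, so $\tau\notin\X$. Hence each member of $\X$ is disjoint from $\tau$ and lies in a single component of $M\sm\tau$. Two pairs lying in different components of $M\sm\tau$ cannot cross, because the component containing one of them is connected and misses the other. So $\bigcup\X$ lies in one component $V$. Then $L\subset V\cup\tau$, and $\tau$ separates no two points of $L$. This proves the claim.

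Let $\sigma$ be a jump of $L$. It is a loxodromic cut pair by Proposition~\ref{prop:circle}(1). Suppose that $g\sigma$ crosses $\sigma$. By the claim, $g\sigma$ crosses some $\rho\in\X$. Then $g^{-1}\rho$ crosses $\sigma$, so by the claim again it crosses a member of $\X$. Since $g^{-1}\rho$ is a translate of $\pi$, it belongs to $\X$, and so $g\in H$. But then $g\sigma$ is a jump of $L$ that separates two points of $L$, contradicting \eqref{eq:jump}.
\end{proof}

It remains to treat the case with no jumps. Suppose $J\subset M$ is a simple closed curve such that each component of $M\sm J$ has exactly one frontier point. Define a retraction $r\colon M\to J$ by sending each component to that point. It commutes with $\Stab(J)$. It is also continuous. Indeed, if $U$ is a connected open neighborhood of a point of $J$, then each component of $M\sm J$ that meets $U$ has its frontier point in $U$, so that $r(U)\subset U$.

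\begin{lemma}\label{lem:block}
Let $\alpha$ be a necklace class, and let $H\leq G_\alpha$ be a finitely generated non-elementary subgroup whose limit set has no jumps. Then $\Lambda(H)$ is a Fuchsian block. If $M$ is not a circle, then $G$ splits, relative to the stabilizers of all non-conical points, over a parabolic $2$-ended subgroup that fixes a global cut point in $\Lambda(H)$.
\end{lemma}

\begin{proof}
As there are no jumps, $\Lambda(H)=\nu(\alpha)=J$ is an odd simple closed curve. Let $D$ be a component of $M\sm J$. Its frontier is a nonempty subset of $J$. Suppose it contains two points $e,e'$, and choose $d,d'\in J$ separating them in $J$. The connected set $D\cup\{e,e'\}$ misses $d$ and $d'$, contrary to Lemma~\ref{lem:necklace}(2). So $\Fr D$ is a single point. By Proposition~\ref{prop:circle} and Theorem~\ref{thm:CGT}, $J$ is a Fuchsian block.

If $M$ is not a circle, then such a component $D$ exists, and its frontier point $p$ is a global cut point. By Lemma~\ref{lem:basic}(1), $p$ is not conical. Proposition~\ref{prop:circle}(2) gives an infinite order element $h\in H$ that fixes $p$ and generates a group acting cocompactly on $J\sm\{p\}$.

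Put $W=r^{-1}(J\sm\{p\})$. This set is open and connected. Its complement in $M\sm\{p\}$ is a union of components of $M\sm J$, so $W$ is a component of $M\sm\{p\}$. Since $r$ is continuous and equivariant and $M$ is compact, $\langle h\rangle$ acts cocompactly on $W$. The group $E=\Stab(W)$ fixes $\Fr W=\{p\}$, so it acts properly on $W$ by Lemma~\ref{lem:basic}(2). Hence $\langle h\rangle$ has finite index in $E$, and $E$ is $2$-ended. It is parabolic because $p$ is not conical. Now apply Proposition~\ref{prop:tree} with $Z=\{p\}$, for which condition (a) is automatic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $M$ has a conical local cut point. By Theorem~\ref{thm:collect} it has a loxodromic cut pair. If some loxodromic cut pair is simple, Lemma~\ref{lem:simple} gives a splitting of type (1). If none is simple, then the limit set of the subgroup in Lemma~\ref{lem:dichotomy} has no jumps, and Lemma~\ref{lem:block} gives a splitting of type (2). Both splittings are relative to the parabolic subgroups, by Proposition~\ref{prop:standard}(4).

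For the converse it suffices to find a loxodromic cut pair, since its points are conical local cut points. In case (1) one is given. In case (2) let $J$ be the Fuchsian block. Some element of infinite order fixes two points $u,v\in J$, and so $\{u,v\}$ is a loxodromic pair. Neither point is a global cut point, so $r^{-1}\{u,v\}=\{u,v\}$. Thus $r$ maps $M\sm\{u,v\}$ onto the disconnected set $J\sm\{u,v\}$, and $\{u,v\}$ is a cut pair.
\end{proof}

\section{Finite cut sets}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By a theorem of Whyburn \cite[Chapter~III, \S9]{Why42}, all but countably many local cut points of $M$ have arbitrarily small neighborhoods with two-point frontier. So under either hypothesis some finite set separates $M$. Let $Z$ be such a set that is minimal under inclusion. Then every component of $M\sm Z$ has frontier $Z$, and so every point of $Z$ is a local cut point. If one of these points is conical, Theorem~\ref{thm:main} applies. We assume that none is conical, and show that $G$ has more than one end.

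Fix a component $W$ of $M\sm Z$ and distinct points $y_1,y_2,y_3\in M$. Put
\[
\Omega=\{g\in G\mid \text{at least two of $gy_1,gy_2,gy_3$ lie in $W$}\}.
\]
Every point of $M$ is the attracting point of a collapsing sequence. Applying this to a point of $W$ and to a point of another component, we see that $\Omega$ and $G\sm\Omega$ are infinite. It remains to show that only finitely many edges of a locally finite Cayley graph join them.

If not, there are $s\in G$ and distinct elements $g_n\in\Omega$ with $g_ns\notin\Omega$. We may assume that $(g_n^{-1})$ is collapsing, with attracting point $w$. By \eqref{eq:nonconical}, the sets $g_n^{-1}Z$ converge to $w$. The set $g_n^{-1}W$ contains at least two of the points $y_i$ and omits at least two of the points $sy_j$. After passing to a subsequence, we find points $y,y'\neq w$ with $y\in g_n^{-1}W$ and $y'\notin g_n^{-1}W$ for all $n$. Since $w$ is not a global cut point, some path joins $y$ to $y'$ in $M\sm\{w\}$. This path meets $\Fr(g_n^{-1}W)=g_n^{-1}Z$ for every $n$, which is impossible.
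\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relhyp}]
Let $M=\partial(G,\bbp)$. By \cite[Theorem~1.1]{DH24}, $M$ is a Peano continuum, and it has a global cut point if and only if $G$ splits relative to $\bbp$ over a parabolic subgroup. Together with Theorem~\ref{thm:finite}, this proves the forward implication. It also proves the converse for parabolic splittings.

If $G$ splits relative to $\bbp$ over a non-parabolic $2$-ended subgroup, then $M$ has a conical local cut point. This is the converse part of \cite[Theorem~1.1]{Hau19}, which by \cite{DH24} needs no tameness hypothesis. Theorem~\ref{thm:collect} then gives a cut pair.

Suppose finally that $G$ has more than one end. Let $X$ be the cusped space of \cite{GM08}. It is obtained from a Cayley graph $\Upsilon$, in which the peripheral cosets span connected subgraphs, by attaching a horoball to each such coset. Choose an infinite set $\Omega\subset G$, with infinite complement, that is joined to its complement by a finite set $F$ of edges of $\Upsilon$. Only finitely many peripheral cosets contain an edge of $F$. Let $Y$ be the union of $F$ with the horoballs over these cosets, and let $Z\subset M$ be the finite set of their parabolic points. The set $Y$ accumulates only at $Z$.

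The indicator function $\chi$ of $\Omega$ is constant on every other peripheral coset, and we extend it by that constant over the horoball. Then $\chi$ takes equal values at adjacent vertices of $X\sm Y$. If $z\in M\sm Z$, a geodesic joining two vertices close to $z$ stays close to $z$, and so misses $Y$. Thus $\chi$ extends to a locally constant function on $M\sm Z$.

We check that this extension is not constant. Let $h$ be loxodromic, and let $\ell\colon\Z\to\Upsilon$ be an $h$-periodic edge path with $\ell(0)=1$. Its two ends converge to $h^{\pm}$. If $g\ell(-m)$ and $g\ell(n)$ are both endpoints of edges of $F$, with $m,n\geq0$, then $m+n$ is bounded and $g$ lies in a finite set. So for all but finitely many $g$, one of the two rays of $g\ell$ starting at $g$ avoids $F$. This ray converges to a conical point, at which the extension takes the value $\chi(g)$. Since $\Omega$ and its complement are infinite, both values occur. Hence $Z$ separates $M$.
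\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that ``conical'' cannot be weakened to ``non-parabolic'' in Theorem~\ref{thm:main}, even for finitely generated groups.

\begin{example}
By Ollivier and Wise \cite[Theorem~1.1]{OW07}, there is an exact sequence $1\to N\to\Gamma\to\Z\to1$ in which $\Gamma$ is torsion-free hyperbolic and $N$ is an infinite group with property (T). The group $N$ fixes a vertex in every action on a tree. Being normal, it acts trivially on every minimal $\Gamma$-tree, so $\Gamma$ is one-ended.

Let $t\in\Gamma$ map to a generator of $\Z$. Then $\langle t\rangle$ is maximal cyclic, so $\Gamma$ is hyperbolic relative to $\langle t\rangle$ \cite{Bow12}. The Bowditch boundary $M$ is connected, and hence is a Peano continuum. It is not a circle, since otherwise $\Gamma$ would be a Fuchsian group with cusps and would not be one-ended. Let $p$ be the fixed point of $t$. The group $\langle t\rangle$ acts properly and cocompactly on $M\sm\{p\}$, so this space is disconnected or has two ends \cite[Theorem~1.3]{Hau19}. Thus $p$ is a local cut point.

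The limit set of $N$ is nonempty and $\Gamma$-invariant, so $N$ acts minimally on $M$. The stabilizer of $p$ in $N$ is $N\cap\langle t\rangle=1$. So $p$ is a non-parabolic local cut point for the action of $N$, and yet $N$ does not split over any subgroup.
\end{example}

The second shows that the condition on the limit set in Theorem~\ref{thm:main}(1) is needed.

\begin{example}
Let $G$ be the fiber subgroup of a closed orientable hyperbolic $3$-manifold that fibers over the circle. Then $G$ acts minimally on $S^2$. Every nontrivial element is loxodromic, so non-conical points have trivial stabilizers. As a surface group, $G$ splits over a loxodromic cyclic subgroup relative to these stabilizers. However, $S^2$ has no local cut point.
\end{example}

The remaining hypotheses on the action are also necessary.

\begin{example}
A cocompact Fuchsian triangle group does not split, although every point of its limit circle is a conical local cut point. So the circle must be excluded.

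For minimality, let $A$ be a nontrivial torsion-free hyperbolic group with property (T), and let $\langle c\rangle$ be a maximal cyclic subgroup. The double $\Gamma=A*_{\langle c\rangle}A$ is hyperbolic \cite{BF92} and one-ended, and $\{c^+,c^-\}$ is a cut pair of the Peano continuum $\partial\Gamma$ \cite{Bow98}. The action of $A$ on $\partial\Gamma$ is a convergence action with a conical local cut point, but $A$ does not split.
\end{example}

\end{document}
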